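\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\II}{I\!\!I}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bM}{\overline{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[The Neumann problem without barriers]{The Neumann problem for $k$-Hessian equations on manifolds: a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Guo's existence theorem for the Neumann problem for $k$-Hessian equations on compact manifolds with non-negative sectional curvatures and strictly convex boundary. All second derivatives, including the double normal derivative on the boundary, are bounded by one application of the maximum principle. The oscillation bound follows from the gradient estimate and an integration by parts.
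\end{abstract}

\maketitle

\section{Introduction}

Let $(\bM,g)$ be a compact connected $n$-dimensional Riemannian manifold with smooth boundary $\partial M$ and inner unit normal $\nu$. Fix a smooth symmetric $(0,2)$-tensor $\chi$ and an integer $1\le k\le n$. This paper concerns the problem of finding a function $u$ and a constant $c$ with
\begin{equation}\label{main_eq}
\left\{
\begin{aligned}
&\sigma_k\big(\lambda_g(\chi+\nabla^2u)\big)=e^{\psi(x)+c} \qquad &\text{in}&\; M,\\
&u_\nu=\phi(x) \qquad &\text{on}&\; \partial M.
\end{aligned}
\right.
\end{equation}
Here $\lambda_g$ stands for the eigenvalues relative to $g$, and $\sigma_k$ for the $k$-th elementary symmetric function. A function $u$ is \emph{admissible} if $\lambda_g(\chi+\nabla^2u)$ lies in
$\Gamma_k:=\{\lambda\in\mathbb{R}^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$ at every point of $\bM$.

In uniformly convex Euclidean domains, Neumann problems were solved by Lions-Trudinger-Urbas \cite{LTU} for $k=n$. For general $k$, Trudinger \cite{Tru} treated balls and Ma-Qiu \cite{MQ} treated all such domains. Qiu-Xia \cite{QX} allowed boundary data independent of $u$, and Lyu \cite{Lyu} recently lowered the regularity required of the data. On manifolds, Guan-Xiang \cite{GX} obtained existence for a class of concave equations when the boundary is umbilic and has a locally conformally flat neighborhood. Guo proved the following result, which is Theorem 1.1 of \cite{Guo}.

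\begin{theorem}\label{main_thm}
Assume that the sectional curvatures of $\bM$ are non-negative and that the principal curvatures of $\partial M$ are at least $\kappa>0$. Let $\phi\in C^\infty(\partial M)$, and assume that some admissible $\underline u\in C^\infty(\bM)$ has $\underline u_\nu=\phi$. Then for every $\psi\in C^\infty(\bM)$ there is exactly one constant $c$ for which \eqref{main_eq} has a solution $u\in C^\infty(\bM)$. This solution is admissible and is unique up to an additive constant.
\end{theorem}

The proof in \cite{Guo} constructs $u$ as the limit of a flow. It uses a boundary weak Harnack inequality and an Alexandroff-Bakelman-Pucci estimate for the oscillation, and a parabolic Harnack inequality for convergence. Its second-order estimate follows the scheme of \cite{LTU,MQ}: one first proves $|\nabla^2u|\le C(1+\sup_{\partial M}|u_{\nu\nu}|)$, and then bounds $u_{\nu\nu}$ from both sides by barriers in a boundary strip. The shortest version of this scheme that we know is \cite[Lemma 2.2]{Lyu}, in $\mathbb{R}^n$, which consists of the reduction and one barrier.

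Our proof of Theorem \ref{main_thm} needs neither the reduction nor a barrier, and it uses no flow and none of the three inequalities just named. After arranging that $u_\nu=0$, we add to the usual test function for $u_{\xi\xi}$ the term
\begin{equation}\label{new_term}
K\langle\xi,N\rangle^2\,\langle N,\nabla u\rangle,
\end{equation}
where $N$ extends $\nu$ and $K$ is large. This term is harmless in the interior because it is linear in $\nabla u$, and it vanishes on $\partial M$. Its inward derivative is zero for tangential $\xi$ and is $Ku_{\nu\nu}$ for $\xi=\nu$. So a boundary maximum with $\xi=\nu$ forces $u_{\nu\nu\nu}\le -Ku_{\nu\nu}$. When $u_{\nu\nu}$ is large, this contradicts the once differentiated equation at that same point.

The new ingredient is \eqref{new_term} and the way it is used. The rest of the test function, and the treatment of tangential and interior maxima, come from \cite{LTU,MQ,Guo}; the use of $\underline u-u$ on manifolds is as in Guan \cite{Guan}. The algebraic inequality \eqref{alg2}, its proof, and its use in absorbing the first-order errors appear in the barrier argument of Lyu \cite[(2.6)]{Lyu}, where it replaces a case analysis of Ma-Qiu. For umbilic boundaries, S.~Chen \cite{Chen} already controlled $u_{\nu\nu\nu}$ through the differentiated equation in order to exclude boundary maxima. Beyond textbook facts, the only result we quote is the $C^{2,\alpha}$ estimate for concave uniformly elliptic equations.

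Section \ref{pre.sec} collects the algebra and the differentiation formulas. The gradient and oscillation bounds are proved in Section \ref{grad.sec}, and the second-order estimate in Section \ref{second.sec}. Section \ref{exist.sec} applies the continuity method, and also recovers the more general Theorem 6.3 of \cite{Guo}.

\section{Preliminaries}\label{pre.sec}

We write $\lambda|i$ and $\lambda|ij$ for $\lambda$ with the indicated entries deleted, and $B\in\Gamma_k$ when the eigenvalues of a symmetric matrix $B$ lie in $\Gamma_k$. The following facts are standard (see \cite{CNS} and \cite[Chapter 15]{Lie}). The cone $\Gamma_k$ is convex, is a connected component of $\{\sigma_k>0\}$, and is preserved by adding non-negative matrices. On it, $F(B):=\log\sigma_k(\lambda(B))$ is concave, $\sigma_{k-1}(\lambda|i)>0$, and $\sigma_{k-2}(\lambda|ij)>0$ if $k\ge2$. Put
\[
f_i:=\frac{\sigma_{k-1}(\lambda|i)}{\sigma_k(\lambda)},\qquad \cF:=\sum_i f_i .
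\]
At a diagonal matrix, $F^{ij}:=\partial F/\partial B_{ij}$ equals $f_i\delta_{ij}$. We assume $k\ge2$ until Section \ref{exist.sec}. Then $|\lambda|^2=\sigma_1^2-2\sigma_2$ gives $|\lambda|<\sigma_1(\lambda)$ on $\Gamma_k$.

\begin{lemma}\label{alg_lemma}
There is $C=C(n,k)$ such that for all $\lambda\in\Gamma_k$,
\begin{align}
|\lambda|&\le C\sigma_k(\lambda)\,\cF^{k-1},\label{alg1}\\
\sum_i f_i|\lambda_i|&\le C|\lambda|\,\big(\cF\min_j f_j\big)^{1/2}.\label{alg2}
\end{align}
\end{lemma}

\begin{proof}
Let $p_l:=\sigma_l(\lambda)/\binom nl$. By Newton's inequalities, $p_l/p_{l-1}$ is non-increasing for $1\le l\le k$. Hence $p_k/p_1\ge(p_k/p_{k-1})^{k-1}=(k/\cF)^{k-1}$, which gives \eqref{alg1}.

Fix $j$ and let $\mu:=\lambda|j$. Since $\sigma_k(\mu)+\lambda_j\sigma_{k-1}(\mu)=\sigma_k(\lambda)>0$,
\[
\sum_{i\ne j}\lambda_i^2\sigma_{k-2}(\lambda|ij)=\sigma_1(\mu)\sigma_{k-1}(\mu)-k\sigma_k(\mu)\le C|\lambda|\,\sigma_{k-1}(\mu).
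\]
Every term on the left is non-negative, and for $i\neq j$ we have
$\sigma_{k-1}(\lambda|i)=\sigma_{k-1}(\mu)+(\lambda_j-\lambda_i)\sigma_{k-2}(\lambda|ij)$.
Thus $f_i\lambda_i^2\le C|\lambda|^2f_j$ for all $i$, and \eqref{alg2} follows from the Cauchy-Schwarz inequality.
\end{proof}

Replacing $u$ by $u-\underline u$ and $\chi$ by $\chi+\nabla^2\underline u$, we assume from now on that $\phi=0$ and $\chi\in\Gamma_k$ on $\bM$. Through Section \ref{second.sec}, $u\in C^\infty(\bM)$ is an admissible solution of
\begin{equation}\label{red_eq}
F(U)=h\quad\text{in }\bM,\qquad u_\nu=0\quad\text{on }\partial M,\qquad U:=\chi+\nabla^2u,
\end{equation}
normalized by $\min u=0$. Constants $C$, $C_j$ and those in $O(\cdot)$ depend only on $(\bM,g)$, $k$, $\chi$ and a bound for $\|h\|_{C^2}$, unless we say otherwise.

Subscripts denote covariant derivatives, $u_{ijl}=\nabla_l\nabla_j\nabla_iu$. At a given point, Latin indices refer to an orthonormal basis $e_i$ in which $U$ is diagonal with entries $\lambda_i$. Let $\cL:=F^{ij}(U)\nabla_i\nabla_j$. Since $\sigma_k(\lambda)=e^h$, \eqref{alg1} gives
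\begin{equation}\label{F_large}
C^{-1}\le|U|\le C\cF^{k-1}.
\end{equation}
In particular $\cF\ge C^{-1}$. Differentiating \eqref{red_eq} along a unit vector $\xi$ and using concavity, we therefore get
\begin{equation}\label{diff_eq}
\sum_i f_iu_{ii\xi}=O(\cF),\qquad \sum_i f_iu_{ii\xi\xi}\ge-C\cF.
\end{equation}
Choose $\theta\in(0,1]$ so that $B:=\chi-\theta g\in\Gamma_k$ on $\bM$. We have $F^{ij}U_{ij}=k$. Letting $t\to\infty$ in $F^{ij}(tB_{ij}-U_{ij})\ge F(tB)-F(U)$ shows that $F^{ij}B_{ij}\ge0$. Hence
\begin{equation}\label{sub}
-\cL u=F^{ij}\chi_{ij}-k\ge\theta\cF-k.
\end{equation}

With our sign convention the curvature assumption reads $\langle R(X,Y)Y,X\rangle\ge0$, and the Ricci identities give
\begin{align}
u_{\xi ii}-u_{ii\xi}&=\langle R(\nabla u,e_i)e_i,\xi\rangle,\label{ricci3}\\
u_{\xi\xi ii}-u_{ii\xi\xi}&=2\nabla^2u\big(R(\xi,e_i)e_i,\xi\big)-2\nabla^2u\big(R(e_i,\xi)\xi,e_i\big)+O(|\nabla u|).\label{ricci4}
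\end{align}

Let $N$ be a smooth vector field on $\bM$ that equals the gradient of $\operatorname{dist}(\cdot,\partial M)$ near $\partial M$. There $|N|=1$ and $\nabla_NN=0$. Greek indices $\alpha,\beta$ refer to an orthonormal basis of $T\partial M$, and $\II_{\alpha\beta}:=-\langle\nabla_\alpha N,e_\beta\rangle$, so that $\II\ge\kappa g$. The function
\[
w:=\langle N,\nabla u\rangle
\]
vanishes on $\partial M$. Consequently, on $\partial M$,
\begin{equation}\label{bd_w}
0=w_\alpha=u_{\alpha\nu}-\II_{\alpha\beta}u_\beta,\qquad w_\nu=u_{\nu\nu},\qquad w_{\alpha\beta}=-\II_{\alpha\beta}u_{\nu\nu},
\end{equation}
and
\begin{equation}\label{bd_grad}
\tfrac12\big(|\nabla u|^2\big)_\nu=\II(\nabla u,\nabla u)\ge\kappa|\nabla u|^2.
\end{equation}

\section{Gradient and oscillation bounds}\label{grad.sec}

\begin{theorem}\label{grad_thm}
We have $\|u\|_{C^1(\bM)}\le C$.
\end{theorem}

\begin{proof}
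Let $\omega:=\osc u=\max u$. We first show that
\begin{equation}\label{grad_osc}
\max_{\bM}|\nabla u|\le C(1+\omega).
\end{equation}
Let $G:=|\nabla u|-Au$, with $A>0$ to be fixed, attain its maximum at $x_0$. It is enough to bound $|\nabla u|(x_0)$, which we may assume is non-zero. By \eqref{bd_grad}, $G_\nu(x_0)>0$ if $x_0\in\partial M$, so $x_0$ is an interior point. Let $\xi:=\nabla u/|\nabla u|$ at $x_0$. By \eqref{ricci3}, the curvature assumption and \eqref{diff_eq},
\[
\cL|\nabla u|\ge\sum_if_iu_{\xi ii}\ge\sum_if_iu_{ii\xi}\ge-C_1\cF .
\]
Take $A:=(C_1+1)/\theta$. Then \eqref{sub} gives $0\ge\cL G\ge\cF-Ak$, so $|U|(x_0)\le C$ by \eqref{F_large}. Now $G_\xi(x_0)=0$ says that $A|\nabla u|=u_{\xi\xi}\le C$ at $x_0$. This proves \eqref{grad_osc}.

Since $u\ge0$, $u_\nu=0$ and $-\Delta u<\tr\chi$,
\[
\int_M|\nabla u|^2=-\int_Mu\,\Delta u\le C\omega .
\]
Morrey's inequality with exponent $n+1$ and \eqref{grad_osc} now give
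\[
\omega^{n+1}\le C\int_M|\nabla u|^{n+1}\le C(1+\omega)^{n-1}\omega .
\]
Hence $\omega\le C$, and \eqref{grad_osc} finishes the proof.
\end{proof}

\section{Second-order estimates}\label{second.sec}

By Theorem \ref{grad_thm}, \eqref{diff_eq} and \eqref{ricci3}, $\sum_if_iu_{\xi ii}=O(\cF)$ for all unit vectors $\xi$. Since also $u_{ij}=\lambda_i\delta_{ij}+O(1)$, the product rule gives
\begin{equation}\label{L_grad}
\cL\big(\tfrac12|\nabla u|^2\big)\ge\tfrac12\sum_if_i\lambda_i^2-C\cF
\end{equation}
and, for any vector field $Y$,
\begin{equation}\label{L_Y}
\big|\cL\langle Y,\nabla u\rangle\big|\le C\big(|Y|+|\nabla Y|+|\nabla^2Y|\big)\Big(\cF+\sum_if_i|\lambda_i|\Big).
\end{equation}

\begin{theorem}\label{C2_thm}
We have $|\nabla^2u|\le C$ on $\bM$.
\end{theorem}

\begin{proof}
Define a symmetric tensor $W$, and a function $\Phi$ on the unit tangent bundle of $\bM$, by
\begin{align*}
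W(\xi,\xi)&:=u_{\xi\xi}+2\langle\xi,N\rangle\langle\nabla_\xi N,\nabla u\rangle+K\langle\xi,N\rangle^2w,\\
\Phi(x,\xi)&:=W(\xi,\xi)+\tfrac12|\nabla u|^2-Au .
\end{align*}
We will fix $K>0$ first and then $A\ge1$. Until they are fixed, constants do not depend on them.

Let $\Phi$ attain its maximum at $(x_0,\xi)$. Then $\xi$ is an eigenvector of $W(x_0)$ for its largest eigenvalue $\Lambda$. It suffices to bound $\Lambda$ from above: by Theorem \ref{grad_thm} this bounds $\nabla^2u$ from above on $\bM$, and $|U|<\tr U$. So we may assume $\Lambda\ge A$.

If $x_0\in\partial M$, then by \eqref{bd_w} we have at $x_0$
\[
W_{\alpha\beta}=u_{\alpha\beta},\qquad W_{\alpha\nu}=w_\alpha=0,\qquad W_{\nu\nu}=u_{\nu\nu}.
\]
We may therefore choose $\xi$ either tangential or equal to $\nu$. Moreover $|U|<\tr U\le n\Lambda+C\le C\Lambda$ at $x_0$.

\medskip
{\bf Case 1:} $x_0\in\partial M$ and $\xi=\nu$.

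Near $\partial M$ we have $W(N,N)=Nw+Kw$. So the function
\[
Nw+Kw+\tfrac12|\nabla u|^2-Au
\]
has a local maximum at $x_0$, where $w_\nu=\Lambda$. Its inward derivative there is non-positive and its tangential derivatives vanish. For any vector $X$ at $x_0$ we have $X(Nw)=\nabla^2w(\nu,X)$, because $\nabla_XN$ is tangential and $w_\alpha=0$. With \eqref{bd_grad} and \eqref{bd_w}, this controls the whole Hessian of $w$ at $x_0$:
\[
w_{\nu\nu}\le-K\Lambda,\qquad |w_{\alpha\nu}|\le C(\Lambda+A)\le C\Lambda,\qquad w_{\alpha\beta}=-\Lambda\,\II_{\alpha\beta}.
\]
The matrix of $\cL$ is positive definite with trace $\cF$, so $|F^{\alpha\nu}|\le(\cF F^{\nu\nu})^{1/2}$. Thus
\[
\cL w\le-\kappa\Lambda(\cF-F^{\nu\nu})-K\Lambda F^{\nu\nu}+C\Lambda(\cF F^{\nu\nu})^{1/2}.
\]
On the other hand $F^{\nu\nu}\ge\min_jf_j$, so \eqref{L_Y} with $Y=N$ and \eqref{alg2} give
\[
\cL w\ge-C\cF-C\Lambda(\cF F^{\nu\nu})^{1/2}.
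\]
Comparing the two bounds,
\[
\Lambda\Big(\kappa\cF+(K-\kappa)F^{\nu\nu}-C_2(\cF F^{\nu\nu})^{1/2}\Big)\le C\cF ,
\]
where $C_2$ is independent of $K$ and $A$. Fix $K:=\kappa+C_2^2/(2\kappa)$. The bracket is then at least $\kappa\cF/2$, and so $\Lambda\le C$. From here on, constants may depend on $K$.

\medskip
{\bf Case 2:} $x_0\in\partial M$ and $\xi$ is tangential.

Transport $\xi$ parallel along the inward normal geodesic. It stays orthogonal to $N$, so $W(\xi,\xi)=u_{\xi\xi}$ along this geodesic. Maximality and \eqref{bd_grad} give $u_{\xi\xi\nu}\le0$ at $x_0$. Differentiating $w=\langle N,\nabla u\rangle$ twice and using \eqref{bd_w} and \eqref{ricci3},
\[
-\II_{\xi\xi}u_{\nu\nu}=w_{\xi\xi}=u_{\xi\xi\nu}-2\II_{\xi\beta}u_{\xi\beta}+O(1).
\]
Here $u_{\xi\beta}=\Lambda\xi_\beta$ and $u_{\nu\nu}\le\Lambda$. Hence
\[
0\ge u_{\xi\xi\nu}\ge\II_{\xi\xi}(2\Lambda-u_{\nu\nu})-C\ge\kappa\Lambda-C .
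\]

\medskip
{\bf Case 3:} $x_0$ is an interior point.

Extend $\xi$ by parallel transport along the geodesics from $x_0$. Then $W(\xi,\xi)=u_{\xi\xi}+\langle Y,\nabla u\rangle$, where $Y:=2\langle\xi,N\rangle\nabla_\xi N+K\langle\xi,N\rangle^2N$ and its first two derivatives are bounded at $x_0$. Also $\cL(u_{\xi\xi})=\sum_if_iu_{\xi\xi ii}$ at $x_0$.

Any two of $W$, $U$ and $\nabla^2u$ differ by $O(1)$. So at $x_0$ we have $\nabla_\xi\nabla u=\Lambda\xi+O(1)$, $\nabla_i\nabla u=\lambda_ie_i+O(1)$ and $\lambda_i\le\Lambda+C$. By \eqref{ricci4} and the curvature assumption,
\[
u_{\xi\xi ii}-u_{ii\xi\xi}=2(\Lambda-\lambda_i)\langle R(\xi,e_i)e_i,\xi\rangle+O(1)\ge-C .
\]
Thus $\cL(u_{\xi\xi})\ge-C\cF$ by \eqref{diff_eq}. Adding \eqref{L_Y}, \eqref{L_grad} and \eqref{sub}, we obtain
\begin{align*}
0\ge\cL\Phi&\ge\sum_if_i\big(\tfrac12\lambda_i^2-C|\lambda_i|-C\big)+A(\theta\cF-k)\\
&\ge(A\theta-C_3)\cF-Ak,
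\end{align*}
with $C_3>0$ independent of $A$. Fix $A:=(C_3+1)/\theta$. Then $\cF\le Ak$ at $x_0$, and \eqref{F_large} bounds $|U|(x_0)$ and hence $\Lambda$.
\end{proof}

\section{Existence and uniqueness theorem}\label{exist.sec}

In this section $1\le k\le n$, and $\rho\in C^\infty(\bM)$ is nowhere zero.

\begin{lemma}\label{max_lemma}
Let $v\in C^2(\bM)$ satisfy $v_\nu=0$ on $\partial M$.
\begin{enumerate}
\item $\nabla^2v\le0$ at each maximum point of $v$, and $\nabla^2v\ge0$ at each minimum point.
\item If $a^{ij}v_{ij}=b\rho$, where $a^{ij}$ is continuous and positive definite on $\bM$ and $b\in\mathbb{R}$, then $b=0$ and $v$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
At a maximum point on $\partial M$ we have $\nabla v=0$. Taylor's formula gives $v_{\xi\xi}\le0$ for inward $\xi$, and hence for all $\xi$ by evenness and continuity. The other cases of (1) are similar. In (2), part (1) shows that $b\rho$ vanishes somewhere, so $b=0$. The strong maximum principle and the Hopf lemma then show that $v$ is constant.
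\end{proof}

Theorem \ref{main_thm} is the case $\rho\equiv1$ of the next result.

\begin{theorem}
Theorem \ref{main_thm} holds with $e^{\psi+c\rho}$ in place of $e^{\psi+c}$ in \eqref{main_eq}.
\end{theorem}

\begin{proof}
Recall that we have reduced to $\phi=0$ and $\chi\in\Gamma_k$.

\emph{Uniqueness.} Let $u\in C^2(\bM)$ be a solution. At a minimum point of $u$ we have $U\ge\chi$ by Lemma \ref{max_lemma}(1), so $U\in\Gamma_k$ there. As $\sigma_k(\lambda_g(U))>0$ on the connected set $\bM$, $u$ is admissible. For two solutions $(u_1,c_1)$ and $(u_2,c_2)$, apply Lemma \ref{max_lemma}(2) with $v=u_1-u_2$, $b=c_1-c_2$ and $a^{ij}=\int_0^1F^{ij}(sU_1+(1-s)U_2)\,ds$.

\emph{Existence for $k=1$.} The linear problem $\Delta u=e^{\psi+c\rho}-\tr\chi$, $u_\nu=0$ is solvable when $\int_Me^{\psi+c\rho}=\int_M\tr\chi$. The right side is positive and $\rho$ has one sign, so this holds for some $c$.

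\emph{Existence for $k\ge2$.} Let $S$ be the set of $t\in[0,1]$ for which
\begin{equation}\label{path}
F(\chi+\nabla^2u)=(1-t)F(\chi)+t\psi+c\rho,\qquad u_\nu=0,\qquad\int_Mu=0
\end{equation}
has a solution $(u,c)\in C^{2,1/2}(\bM)\times\mathbb{R}$ with $u$ admissible. Such a $u$ is smooth by Schauder theory \cite{GT}. The pair $(0,0)$ shows that $0\in S$.

Let $X:=\{v\in C^{2,1/2}(\bM):v_\nu=0\}$. The linearization of \eqref{path} is
\[
X\times\mathbb{R}\to C^{1/2}(\bM)\times\mathbb{R},\qquad (v,b)\mapsto\Big(\cL v-b\rho,\ \int_Mv\Big).
\]
It is a compact perturbation of the isomorphism $(v,b)\mapsto(\cL v-v,b)$, and it is injective by Lemma \ref{max_lemma}(2). So it is invertible, and $S$ is open by the implicit function theorem.

Let $(u,c)$ solve \eqref{path}. By Lemma \ref{max_lemma}(1), $F(U)-F(\chi)=t(\psi-F(\chi))+c\rho$ is non-positive at a maximum point of $u$ and non-negative at a minimum point. It therefore vanishes somewhere, and
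\[
|c|\le\max|\psi-F(\chi)|\big/\min|\rho| .
\]
So the right side $h$ of \eqref{path} is bounded in every $C^m$ norm, uniformly in $t$. Theorems \ref{grad_thm} and \ref{C2_thm}, applied to $u-\min u$, give $\|u\|_{C^2}\le C$. Since $\sigma_k(\lambda_g(U))=e^h\ge C^{-1}$, the tensor $U$ stays in a fixed compact convex subset of $\Gamma_k$, on which $F$ is uniformly elliptic and concave.

We now use the Evans-Krylov theorem \cite{Evans,Krylov} and its boundary version due to Lieberman-Trudinger \cite{LT}: for a smooth uniformly elliptic equation that is concave in the Hessian, with a smooth oblique boundary condition, a $C^2$ bound for a solution implies a $C^{2,\alpha}$ bound up to the boundary for some $\alpha\in(0,1)$. These estimates are local, so they apply in coordinate charts. Schauder theory then bounds all derivatives of $u$ uniformly in $t$, and $S$ is closed by the Arzel\`a-Ascoli theorem. Hence $1\in S$.
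\end{proof}

\end{document}
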